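\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{,}{a}{,}{,}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\model}{\mathfrak{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of the consistency criterion for Bayes factors\\ based on summary statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Marin, Pillai, Robert and Rousseau determines when a Bayes factor computed from a summary
statistic, as in ABC model choice, picks the right model in the limit. We give a short and self-contained
proof. One change of measure bounds the Bayes factor in terms of the prior predictive probability of a
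small ball, and one integral over level sets bounds that probability. No partition of the parameter space
is needed, and the same inequality handles compatible and incompatible models. The proof also uses less:
the tail exponent of the statistic only has to exceed the effective dimension, without the original margin
of two. An example shows that this condition cannot be relaxed further.
\end{abstract}

\section{Introduction}

\subsection{Model choice from summary statistics}

\citet{robert2011} pointed out that model choice by approximate Bayesian computation
\citep[ABC;][]{tavare1997,pritchard1999} can be inconsistent. The method sees the data only through a
summary statistic $\bT^n$. Even with zero tolerance and unlimited simulation, it therefore returns
$$
B^{\bT}_{12}=\frac{m_1(\bT^n)}{m_2(\bT^n)}\,,
$$
where $m_i$ is the marginal density of the statistic under model $\model_i$. This ratio may behave quite
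differently from the Bayes factor of the full sample.

Its behaviour was settled by \citet[Theorem 1]{marin2014}. Suppose that $\bT^n$ converges at rate $v_n$ to
a value $\mu_0$, and call a model compatible if its asymptotic means come arbitrarily close to $\mu_0$.
Under their assumptions, a compatible model wins against an incompatible one. When both models are
compatible, $B^{\bT}_{12}$ has order $v_n^{d_2-d_1}$, whatever the origin of the data. Here the effective
dimension $d_i$ measures how much prior mass $\model_i$ puts near $\mu_0$. Our aim is to prove this theorem
in full by a simpler argument.

\subsection{Marginal likelihoods versus predictive probabilities}

The original proof works with the ratio of $m_i(\bT^n)$ to the true density of the statistic. To bound this
random quantity from above, it cuts the parameter space into a number of shells of order $v_n$, gives each
shell its own threshold, applies Markov's inequality shell by shell, and adds up the exceptional
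probabilities. The centre, the outer region and the complement of a sieve each need a separate estimate.
Both the thresholds and the probabilities have to be summable, which forces the tail exponent $\alpha_i$ of
the statistic to exceed $d_i+2$. This approach was later adapted to synthetic likelihoods by
\citet{frazier2021}.

We work instead with a deterministic quantity, the prior predictive probability that the statistic falls
within $r/v_n$ of $\mu_0$. The simplest case suggests why this is enough.

\begin{example}
Let $\bT^n$ be the mean of $n$ independent $\mathcal N(\theta,1)$ observations, with $\theta=0$ under
$\model_1$ and $\theta\sim\mathcal N(0,1)$ under $\model_2$. Then
$$
B^{\bT}_{12}=\sqrt{n+1}\,\exp\big\{-n^2(\bT^n)^2/(2n+2)\big\}\,,
$$
which has order $\sqrt n$ when the true mean is zero. The interval $[-r/\sqrt n,r/\sqrt n]$ has prior
predictive probability of order $1$ under $\model_1$ and of order $1/\sqrt n$ under $\model_2$. The ratio of
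these two probabilities thus has the same order as the Bayes factor.\hfill$\blacktriangleleft$
\end{example}

The tools we use are classical. Inequality \eqref{eq:lower} below is the lower bound of \citet{marin2014},
obtained in the same way. Inequality \eqref{eq:key} is an instance of the argument of \citet{schwartz1965},
which weighs a test against prior mass, and it is close to the prior predictive version of that argument in
\citet{kleijn2021}. \citet{marin2014} use the same change of measure within each shell. For ABC estimation
with a positive tolerance, \citet{frazier2018} and \citet{lawless2023} already work with a tail exponent
larger than the dimension, and the latter also evaluate the order of the acceptance probability. Our
contribution is to change measure once, for the whole Bayes factor, and then to replace the shells by the
elementary identity \eqref{eq:layer}. We know of no earlier proof of the theorem along these lines.

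Section \ref{sec:ass} lists the assumptions and states our only lemma, which is proved in the Appendix.
Section \ref{sec:bf} derives the theorem from it, and this completes the proof. The remaining material is
complementary: Section \ref{sec:about} compares our assumptions with the original ones, Section
\ref{sec:ill} shows that the tail conditions are sharp, and Section \ref{sec:disc} contains closing remarks.

\section{Asymptotics of Bayes factors based on summary statistics}

The statistic $\bT^n$ takes values in $\R^k$ and has true distribution $G_n$, with density $g_n$. Under
model $\model_i$ $(i=1,2)$ it has distribution $G_{i,n}(\cdot|\theta)$, with density $g_i(\cdot|\theta)$,
and $\theta\in\Theta_i$ has the prior probability distribution $\pi_i$. For each $n$, all densities are
taken with respect to one $\sigma$-finite measure $\nu$, and all sets and maps are measurable (jointly in
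$t$ and $\theta$ for $g_i$). The marginal density, the prior predictive distribution and the Bayes factors
are
$$
m_i(t)=\int_{\Theta_i}g_i(t|\theta)\,\pi_i(\dd\theta)\,,\qquad
M_{i,n}(A)=\int_A m_i\,\dd\nu\,,\qquad
B^{\bT}_{ij}=\frac{m_i(\bT^n)}{m_j(\bT^n)}\,.
$$
We do not assume that $G_n$ belongs to either model.

\subsection{Assumptions and predictive probability of a small ball}\label{sec:ass}

Statements in probability, including the symbol $O_P$, refer to $G_n$. We say that $X_n$ has \emph{exact
order} $a_n$ when both $X_n/a_n$ and $a_n/X_n$ are $O_P(1)$. Constants never depend on $n$, and
inequalities involving $n$ are only required, or claimed, for $n$ large enough.

\begin{itemize}
\item[\textbf{A1}] For some $\mu_0\in\R^k$ and some $v_n\to\infty$, we have $v_n|\bT^n-\mu_0|=O_P(1)$.

\item[\textbf{A2}] Each model has a mean map $\mu_i:\Theta_i\to\R^k$, sieves $\F_{n,i}\subset\Theta_i$ and
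positive constants $\tau_i,\alpha_i,C_i,x_{0,i}$ such that $\pi_i(\F_{n,i}^c)=o(v_n^{-\tau_i})$ and
\begin{equation}\label{eq:tail}
G_{i,n}\big(v_n|\bT^n-\mu_i(\theta)|>x\,\big|\,\theta\big)\le C_i\,x^{-\alpha_i}
\qquad(\theta\in\F_{n,i},\ 0<x<x_{0,i}v_n)\,.
\end{equation}
\end{itemize}
Put
$$
\Delta_i=\inf_{\theta\in\Theta_i}|\mu_i(\theta)-\mu_0|\,,\qquad
S_{n,i}(u)=\{\theta\in\F_{n,i}:\ v_n|\mu_i(\theta)-\mu_0|\le u\}\,.
$$
Model $\model_i$ is \emph{compatible} if $\Delta_i=0$ and \emph{incompatible} if $\Delta_i>0$. The last two
assumptions are imposed on compatible models only.
\begin{itemize}
\item[\textbf{A3}] There are constants $K_i,u_{0,i}>0$ and $d_i\ge0$, with $d_i<\alpha_i$ and
$d_i\le\tau_i$, such that
\begin{align}
\pi_i\{S_{n,i}(u)\}&\le K_i\,(u/v_n)^{d_i} &&(1\le u\le u_{0,i}v_n)\,,\label{eq:massup}\\
\liminf_{n\to\infty}\ v_n^{d_i}\,\pi_i\{S_{n,i}(U)\}&>0 &&(\text{each fixed }U>0)\,.\label{eq:masslow}
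\end{align}

\item[\textbf{A4}] For each $\epsilon>0$ there are constants $U,\delta>0$ and sets $E_n$ with
$G_n(E_n^c)<\epsilon$ such that $g_i(t|\theta)\ge\delta g_n(t)$ whenever $t\in E_n$ and
$\theta\in S_{n,i}(U)$.
\end{itemize}
These conditions follow from those of \citet{marin2014}, as we check in Section \ref{sec:about}.

\begin{lemma}\label{lem:ball}
Assume (A2) and (A3), fix $r\ge1$ and let $A_n=\{t:\ v_n|t-\mu_0|\le r\}$. Then
$M_{i,n}(A_n)=O(\rho_{n,i})$, where
$$
\rho_{n,i}=\begin{cases}
v_n^{-d_i}&\text{if $\model_i$ is compatible,}\\
v_n^{-\alpha_i}+\pi_i(\F_{n,i}^c)&\text{if $\model_i$ is incompatible.}
\end{cases}
$$
\end{lemma}

The proof, given in the Appendix, rests on one observation. By \eqref{eq:tail}, a parameter that gives
probability more than $s$ to $A_n$ has its mean within a distance of order $s^{-1/\alpha_i}/v_n$ of
$\mu_0$. By \eqref{eq:massup}, such parameters have prior mass at most of order
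$v_n^{-d_i}s^{-d_i/\alpha_i}$, and this is integrable in $s$ because $d_i<\alpha_i$.

\subsection{Consistency of the Bayes factor}\label{sec:bf}

Assume (A1)--(A4), let $\model_j$ be a compatible model, and fix $\epsilon>0$. By (A1), we can choose the
radius $r\ge1$ of $A_n$ so that $G_n(A_n^c)<\epsilon$. Take $U$, $\delta$ and $E_n$ from (A4) for model
$\model_j$. Restricting the integral that defines $m_j$ to $S_{n,j}(U)$ and using \eqref{eq:masslow}, we
get a constant $c>0$ such that
\begin{equation}\label{eq:lower}
m_j(t)\ \ge\ \delta\,\pi_j\{S_{n,j}(U)\}\,g_n(t)\ \ge\ c\,v_n^{-d_j}g_n(t)\qquad(t\in E_n)\,.
\end{equation}
Hence, for any function $f\ge0$ and any $\lambda>0$, we have $g_n\le v_n^{d_j}f/(c\lambda)$ on the set
$E_n\cap A_n\cap\{f\ge\lambda m_j\}$. Integrating over this set and adding the probabilities of $E_n^c$ and
$A_n^c$ gives
\begin{equation}\label{eq:key}
G_n(f\ge\lambda m_j)\ \le\ 2\epsilon+\frac{v_n^{d_j}}{c\lambda}\int_{A_n}f\,\dd\nu\,.
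\end{equation}

Now let $f=m_i$, where $\model_i$ is the other model. By Lemma \ref{lem:ball}, the integral is at most
$L\rho_{n,i}$ for some constant $L>0$. With $\lambda=Lv_n^{d_j}\rho_{n,i}/(c\epsilon)$, the right-hand side
of \eqref{eq:key} is therefore at most $3\epsilon$. The event on the left includes the case
$m_j(\bT^n)=0$, so a zero denominator causes no difficulty. Since $\epsilon$ was arbitrary,
\begin{equation}\label{eq:main}
B^{\bT}_{ij}=O_P\big(v_n^{d_j}\rho_{n,i}\big)\qquad\text{whenever $\model_j$ is compatible.}
\end{equation}

If both models are compatible, \eqref{eq:main} applies in both directions and reads
$B^{\bT}_{12}=O_P(v_n^{d_2-d_1})$ and $B^{\bT}_{21}=O_P(v_n^{d_1-d_2})$. If only $\model_1$ is compatible,
it applies with $j=1$ and $i=2$, and then $v_n^{d_1}\rho_{n,2}=v_n^{d_1-\alpha_2}+o(v_n^{d_1-\tau_2})$. We
have thus proved the following form of Theorem 1 of \citet{marin2014}.

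\begin{theorem}\label{thm:bf}
Assume (A1)--(A4).
\begin{itemize}
\item[(a)] If both models are compatible, then $B^{\bT}_{12}$ has exact order $v_n^{-(d_1-d_2)}$, whether
$G_n$ belongs to $\model_1$, to $\model_2$ or to neither. In particular, when $d_1\ne d_2$, the model with
the smaller effective dimension is selected with probability tending to one.

\item[(b)] If $\model_1$ is compatible and $\model_2$ is not, that is, if $0=\Delta_1<\Delta_2$, then
$$
1/B^{\bT}_{12}=O_P\big\{v_n^{d_1-\alpha_2}+v_n^{d_1}\pi_2(\F_{n,2}^c)\big\}\,.
$$
If moreover $\alpha_2>d_1$ and $\tau_2\ge d_1$, and in particular if $\min(\alpha_2,\tau_2)>d_1$, then the
Bayes factor is consistent: $B^{\bT}_{12}\to\infty$ in probability.
\end{itemize}
\end{theorem}

The other two results of \citet{marin2014}, on marginal likelihoods and on posterior concentration, were
not needed above. They follow from the same inequalities.

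\begin{corollary}
Assume (A1)--(A4). Then $m_i(\bT^n)/g_n(\bT^n)=O_P(\rho_{n,i})$ for $i=1,2$. If $\model_i$ is compatible,
this ratio has exact order $v_n^{-d_i}$, and the posterior probability of $S_{n,i}(w_n)$ tends to one in
probability for every sequence $w_n\to\infty$.
\end{corollary}

\begin{proof}
Integrating $g_n\le m_i/\lambda$ over $A_n\cap\{m_i\ge\lambda g_n\}$ gives
$G_n(m_i\ge\lambda g_n)\le\epsilon+M_{i,n}(A_n)/\lambda$, so the first claim follows from Lemma
\ref{lem:ball}. For a compatible model, the matching lower bound is \eqref{eq:lower}.

Next let $f(t)=\int_{S_{n,i}(w_n)^c}g_i(t|\theta)\,\pi_i(\dd\theta)$, so that $f(\bT^n)/m_i(\bT^n)$ is the
posterior probability of $S_{n,i}(w_n)^c$. Apply the argument of the Appendix to the restriction of $\pi_i$
to $S_{n,i}(w_n)^c$. In \eqref{eq:cake}, the values of $s$ with $r+x(s)\le w_n$ then contribute nothing to
the last integral, and hence
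$$
v_n^{d_i}\int_{A_n}f\,\dd\nu\ \le\ o(1)+K_i\int_0^1\{r+x(s)\}^{d_i}\,\mathbf 1\{r+x(s)>w_n\}\,\dd s\,.
$$
The right-hand side tends to zero by dominated convergence. By \eqref{eq:key} with $j=i$, we get
$\limsup_n G_n(f\ge\lambda m_i)\le2\epsilon$ for all fixed $\lambda,\epsilon>0$.
\end{proof}

\subsection{Comments on assumptions (A1)--(A4)}\label{sec:about}

Assumptions (A2) and (A4) are those of \citet{marin2014}. In place of (A1), they ask for convergence in
distribution of $v_n(\bT^n-\mu_0)$, which implies tightness.

In place of (A3), they ask that $d_i<\min(\tau_i,\alpha_i-2)$ and that $\pi_i\{S_{n,i}(u)\}$ lie between
two constant multiples of $(u/v_n)^{d_i}$ for $u$ up to a multiple of $v_n$. The upper bound is
\eqref{eq:massup}. The lower bound, at $u=U$, gives \eqref{eq:masslow}, and it forces $d_i\ge0$ because
$\pi_i$ is a probability. One might also read their condition along each sequence $u=u_n$ separately, with
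constants that depend on the sequence. This still gives \eqref{eq:massup}: apply it to a sequence
$u_n\in[1,u_{0,i}v_n]$ at which $(v_n/u)^{d_i}\pi_i\{S_{n,i}(u)\}$ reaches at least half of its supremum
over that interval. Theorem \ref{thm:bf} therefore contains the original theorem.

The weaker condition on $\alpha_i$ can make (A2) easier to check. Suppose that $\bT^n$ is an average of
independent and identically distributed terms whose variance is bounded uniformly in $\theta$. Chebyshev's
inequality then gives \eqref{eq:tail} with $v_n=\sqrt n$ and $\alpha_i=2$. This is enough for any $d_i<2$,
including the case $d_i=1$ of a regular scalar parameter. The condition $d_i<\alpha_i-2$ can never hold with
this value of $\alpha_i$.

\section{Illustration: sharpness of the tail conditions}\label{sec:ill}

We show that neither $\alpha_i>d_i$ in (A3) nor $\alpha_2>d_1$ in Theorem \ref{thm:bf}(b) can be weakened
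to allow equality. Let $Z$ be uniform on $[-1,1]$ and let the true distribution be that of $\bT^n=Z/n$, so
that (A1) holds with $v_n=n$ and $\mu_0=0$. For $a,b>0$, define a model $\model(a,b)$ with parameter
$\theta\in[0,1]$, prior $\pi([0,u])=u^b$ and mean map $\mu(\theta)=\theta$ by
$$
\bT^n=\begin{cases}
Z/n&\text{with probability }q_n(\theta)=\min\{1,(n\theta)^{-a}\}\,,\\
\theta+Z/n&\text{otherwise,}
\end{cases}
$$
where the choice is independent of $Z$ and $q_n(0)=1$. The model contains the truth, at $\theta=0$.

For $x\ge2$, the event $n|\bT^n-\theta|>x$ can occur only in the first case, and only if
$n\theta>x-1\ge x/2$. Its probability is thus at most $(2/x)^a$, a bound that is trivial for $x<2$. Hence
(A2) holds with $\alpha=a$, with the whole parameter set as sieve, and with any $\tau$. Since
$\pi\{S_n(u)\}=(u/n)^b$ for $u\le n$, the bounds \eqref{eq:massup} and \eqref{eq:masslow} hold with $d=b$.
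Assumption (A4) holds with $U=\delta=1$, because $g(\cdot|\theta)=g_n$ for $\theta\le1/n$.

For $|t|\le1/n$, the second case contributes at most $\pi([0,2/n])\le(2/n)^b$ to $m(t)/g_n(t)$, and the
first contributes
$$
\int q_n\,\dd\pi=n^{-b}+b\,n^{-a}\int_{1/n}^1\theta^{b-a-1}\,\dd\theta\,.
$$
So $m(\bT^n)/g_n(\bT^n)$ has exact order $n^{-b}$ if $a>b$, and exact order $n^{-b}\log n$ if $a=b$. Take
$\model_1=\model(2,1)$, for which $d_1=1$ and this order is $1/n$.
\begin{itemize}
\item[--] Let $\model_2=\model(1,1)$. Both models are compatible and $\alpha_2=d_2=d_1$. The Bayes factor
$B^{\bT}_{12}$ has exact order $1/\log n$ rather than $1$, so conclusion (a) fails.
\item[--] Let $\model_2$ consist of the single distribution with $a=1$ and $\theta=1$. It is incompatible,
with $\alpha_2=d_1$, and $m_2(\bT^n)/g_n(\bT^n)=1/n$ almost surely for $n>2$. The Bayes factor has exact
order $1$, so it is not consistent.
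\end{itemize}

\section{Discussion}\label{sec:disc}

Both parts of the theorem come from the one-sided bound \eqref{eq:main}, in which the two models play
separate roles. The model in the denominator must put enough mass where the statistic is observed, and this
uses only \eqref{eq:masslow} and (A4). The model in the numerator must put little mass on one ball, and this
uses only (A2) and \eqref{eq:massup}. In particular, no pointwise control of the densities of the latter
model is needed. As in \citet{marin2014}, the result concerns the limit of zero tolerance, and it makes no
claim when neither model is compatible.

\appendix
\section*{Appendix}
\subsection*{Proof of Lemma \ref{lem:ball}}

Write $p_n(\theta)=G_{i,n}(A_n|\theta)$ and drop the index $i$ from now on. Since
$p_n(\theta)=\int_0^1\mathbf 1\{p_n(\theta)>s\}\,\dd s$, Tonelli's theorem gives the layer-cake formula
\begin{equation}\label{eq:layer}
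M_n(A_n)=\int p_n\,\dd\pi=\int_0^1\pi(p_n>s)\,\dd s\,.
\end{equation}
Fix $\eta>0$ with $\eta<x_0$, and also with $\eta<u_0$ if the model is compatible and $\eta<\Delta$ if it
is not. Put
$$
x(s)=(C/s)^{1/\alpha}\,,\qquad s_n=C(\eta v_n)^{-\alpha}\,,
$$
and take $n$ so large that $s_n<1$. For $s\ge s_n$ we have $x(s)\le\eta v_n$, so \eqref{eq:tail} applies at
$x=x(s)$. If $\theta\in\F_n$ lies outside $S_n(r+x(s))$, the triangle inequality shows that every
$t\in A_n$ satisfies $v_n|t-\mu(\theta)|>x(s)$, and hence $p_n(\theta)\le Cx(s)^{-\alpha}=s$. Thus
$\{p_n>s\}\subset\F_n^c\cup S_n(r+x(s))$ for $s\ge s_n$, and \eqref{eq:layer} yields
\begin{equation}\label{eq:cake}
M_n(A_n)\ \le\ s_n+\pi(\F_n^c)+\int_{s_n}^1\pi\{S_n(r+x(s))\}\,\dd s\,.
\end{equation}

If the model is incompatible, then $r+x(s)\le r+\eta v_n<\Delta v_n$ for large $n$. All the sets in the
integral are empty, which leaves $M_n(A_n)=O\{v_n^{-\alpha}+\pi(\F_n^c)\}$.

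If the model is compatible, then $1\le r+x(s)\le r+\eta v_n\le u_0v_n$ for large $n$. By
\eqref{eq:massup}, the integral is at most
$$
Kv_n^{-d}\int_0^1\{r+x(s)\}^d\,\dd s\ \le\ K\,(r+C^{1/\alpha})^d\,v_n^{-d}\int_0^1s^{-d/\alpha}\,\dd s
\ =\ O(v_n^{-d})\,,
$$
because $d<\alpha$. The first two terms of \eqref{eq:cake} are $o(v_n^{-d})$, because $d<\alpha$ and
$d\le\tau$.\hfill$\Box$

\begin{thebibliography}{}

\bibitem[Frazier and Drovandi(2021)]{frazier2021}
Frazier, D.~T. and C.~Drovandi (2021).
\newblock Robust approximate Bayesian inference with synthetic likelihood.
\newblock {\em Journal of Computational and Graphical Statistics\/}~{\em 30\/}(4), 958--976.

\bibitem[Frazier et~al.(2018)]{frazier2018}
Frazier, D.~T., G.~M. Martin, C.~P. Robert, and J.~Rousseau (2018).
\newblock Asymptotic properties of approximate Bayesian computation.
\newblock {\em Biometrika\/}~{\em 105\/}(3), 593--607.

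\bibitem[Kleijn(2021)]{kleijn2021}
Kleijn, B.~J.~K. (2021).
\newblock Frequentist validity of Bayesian limits.
\newblock {\em Annals of Statistics\/}~{\em 49\/}(1), 182--202.

\bibitem[Lawless et~al.(2023)]{lawless2023}
Lawless, C., C.~P. Robert, J.~Rousseau, and R.~J. Ryder (2023).
\newblock Asymptotics of approximate Bayesian computation when summary statistics converge at
heterogeneous rates.
\newblock arXiv:2311.10080.

\bibitem[Marin et~al.(2014)]{marin2014}
Marin, J.-M., N.~S. Pillai, C.~P. Robert, and J.~Rousseau (2014).
\newblock Relevant statistics for Bayesian model choice.
\newblock {\em Journal of the Royal Statistical Society, Series B\/}~{\em 76\/}(5), 833--859.
\newblock Statements are quoted from arXiv:1110.4700.

\bibitem[Pritchard et~al.(1999)]{pritchard1999}
Pritchard, J., M.~Seielstad, A.~Perez-Lezaun, and M.~Feldman (1999).
\newblock Population growth of human Y chromosomes: a study of Y chromosome microsatellites.
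\newblock {\em Molecular Biology and Evolution\/}~{\em 16\/}(12), 1791--1798.

\bibitem[Robert et~al.(2011)]{robert2011}
Robert, C.~P., J.-M. Cornuet, J.-M. Marin, and N.~S. Pillai (2011).
\newblock Lack of confidence in approximate Bayesian computation model choice.
\newblock {\em Proceedings of the National Academy of Sciences\/}~{\em 108\/}(37), 15112--15117.

\bibitem[Schwartz(1965)]{schwartz1965}
Schwartz, L. (1965).
\newblock On Bayes procedures.
\newblock {\em Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete\/}~{\em 4}, 10--26.

\bibitem[Tavar\'e et~al.(1997)]{tavare1997}
Tavar\'e, S., D.~Balding, R.~Griffiths, and P.~Donnelly (1997).
\newblock Inferring coalescence times from DNA sequence data.
\newblock {\em Genetics\/}~{\em 145\/}(2), 505--518.

\end{thebibliography}
\end{document}
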